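\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Ratio for Online MMS Allocation of Chores\\ Is an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores arrive one by one, and each must be assigned at once to one of $n$ agents with additive disutilities. Song, Tao, Wang, and Zhang (2025) showed that no deterministic algorithm beats the trivial $n$-MMS guarantee in general. They also gave a $\min\{n,O(k),O(\log D)\}$-MMS algorithm, where $k$ bounds the number of distinct disutilities of an agent and $D$ bounds the ratio between her largest and smallest disutility.

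We determine the optimal dependence on these parameters. Let $\Delta$ be the number of times one must take the logarithm of $\min\{k,D\}$ to bring it down to $n$. The optimal deterministic ratio is $\Theta(\min\{n,1+\Delta\})$ for all $n$, and it equals $\Delta$ up to an additive constant when $n\ge\Delta^2$. Thus $O(k)$ and $O(\log D)$ improve to $(1+o(1))\log^*k$ and $(1+o(1))\log^*D$, and the leading constant is best possible. The ratio is an absolute constant whenever $k$ or $D$ is at most, say, $2^{2^n}$. Our algorithm is told only $n$.

We also give a randomized algorithm that, on every fixed input and with no restriction on $k$ or $D$, returns an $O(1)$-MMS allocation with probability at least $1-e^{-n}$.
\end{abstract}

\section{Introduction}

We consider the online division of $m$ indivisible chores among $n$ agents. When chore $j$ arrives, each agent $i$ reveals her disutility $d_i(j)$ for it, and the chore must be assigned for good before the next one is seen. Fairness is measured against the \emph{min-max share} $\MMS_i$ \citep{Budish,Aziz}: the disutility of the worst bundle when agent $i$ splits all the chores into $n$ bundles as evenly as she can. An algorithm has competitive ratio $\alpha$ if every agent $i$ always ends with disutility at most $\alpha\cdot\MMS_i$.

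Every algorithm has ratio at most $n$. \citet{Zhou} obtained $2-1/n$ when each agent's total disutility is announced in advance. Without such information, \citet{Song} and \citet{Seddighin} proved that no deterministic algorithm has a ratio below $n$. The hard instances, however, use a huge number of very different disutilities. \citet{Song} therefore introduced two parameters: the largest number $k$ of distinct disutilities of an agent, and the largest ratio $D$ between two disutilities of an agent. Their main algorithmic theorem gives the ratio $\min\{n,O(k),O(\log D)\}$. To our knowledge this is still the best bound in terms of $k$ and $D$, and no matching lower bound has been given. This raises the following question.

\begin{center}
\emph{What is the optimal competitive ratio as a function of $n$, $k$, and $D$?}
\end{center}

\subsection{Our Contribution}

We answer the question up to a constant factor for all values of the parameters, and up to an additive constant unless $n$ is extremely small compared with $k$ and $D$. Throughout, $\log$ has base $2$. For $n\ge2$ and $K\ge1$, define
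\[
\tau_0=n,\qquad \tau_{\ell+1}=2^{\tau_\ell},\qquad \Delta(n,K)=\min\{\ell\ge0:\tau_\ell\ge K\}.
\]
So $\Delta(n,K)$ counts the logarithms needed to bring $K$ down to $n$, just as $\log^*K$ counts those needed to bring it down to $1$. It is within $1$ of $\max\{0,\log^*K-\log^*n\}$.

\begin{theorem}\label{thm:main}
Let $\rho(n,K)$ be the infimum of the competitive ratios of deterministic algorithms on $n$-agent instances with $k\le K$, and let $\Delta=\Delta(n,K)$. Then, with absolute implied constants:
\begin{enumerate}
\item[(a)] $\rho(n,K)=\Theta(\min\{n,1+\Delta\})$ for all $n\ge2$ and $K\ge1$;
\item[(b)] $\Delta-6\le\rho(n,K)\le\Delta+O(1)$ whenever $n\ge\Delta^2$;
\item[(c)] $\sup_n\rho(n,K)=(1+o(1))\log^*K$ as $K\to\infty$.
\end{enumerate}
The same holds if the condition $k\le K$ is replaced by $D\le K$ or by $m\le K$. All the upper bounds are attained by a single algorithm that is told only $n$.
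\end{theorem}

The algorithm of \citet{Song} is guaranteed a constant ratio when $k$ is constant. Theorem~\ref{thm:main} gives a constant ratio as long as one of $k$, $D$, and $m$ is bounded by a tower of exponentials in $n$ of fixed height. It also shows that a large population helps: for fixed $k$, the ratio drops to an absolute constant as $n$ grows.

Theorem~\ref{thm:main} follows from an upper bound (Theorem~\ref{thm:upper}) and a lower bound (Theorem~\ref{thm:lower}). Both have the form $n/g\pm O(1)$, where $g$ is an integer close to $n/\Delta$. For $n<\Delta^2$ they still agree up to an additive constant wherever the two integers coincide. We do not locate exactly the points at which the optimal ratio jumps from about $n/g$ to about $n/(g-1)$. Our constants are explicit but large, so for small $k$ the ratios $8k+2$ and, for $k=2$, $2+\sqrt3$ of \citet{Song} remain numerically better.

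Finally, we show that randomization removes the dependence on $k$ and $D$ when the input is fixed in advance. On every instance, a randomized version of one of our subroutines returns an $O(1)$-MMS allocation with probability at least $1-e^{-n}$ (Theorem~\ref{thm:random}).

\subsection{Our Techniques}

We measure each disutility relative to the largest one that the agent has seen so far. The aim is to give each agent about a $1/g$ fraction of her total disutility, with a constant additive error in these units.

\paragraph{Choosing a team before choosing an agent.}
An exponential potential balances loads up to an error equal to the largest single charge times a logarithm. Applied directly to our problem, it loses this logarithm, because one item can be large. We first make the charges small. Agents for whom the item has about the same relative size form \emph{teams}. The potential selects a team, and the item is charged to its members in equal parts. With $b$ agents present, each charge is $O(1/b)$, which cancels the logarithm. The actual recipient is then chosen within the team by the greedy pressure rule of \citet{Song}. The error of that rule does not grow with time, and its contributions from the different item sizes form a convergent series.

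\paragraph{A move-to-front hierarchy.}
The logarithm above grows each time an agent meets an item much larger than all her earlier ones, so the team rule must eventually be restarted. Each restart costs its participants a fresh additive error. To pay for restarts, we keep the agents in a list and move an agent to the front once she has seen enough new disutility to cover her past errors. The list is cut into blocks. The first block runs the team rule, and each later block accepts only items that are tiny for all its members. If a block refuses an item, then one of its members has made progress towards the front. This limits the number of restarts an agent can undergo before she is either moved to the front or pushed into the next block. Each additional block, of $g-1$ agents, lets the algorithm last exponentially longer.

\paragraph{Negative result.}
The lower bound is a quantitative version of the recursive adversary of \citet{Song}; see also \citet{Seddighin}. The construction is theirs in substance. We apply it to groups of agents, write the disutilities in closed form, and check that each group costs only one exponential.

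\subsection{Other Related Work}

\citet{Wang} study online allocation with binary and bi-valued preferences. \citet{Neoh} extend the lower bound of $n$ to proportionality up to any fixed number of chores, and to randomized algorithms facing an adaptive adversary. Constant ratios are known if the shares of a constant fraction of the agents are announced \citep{ChenZhu}, or if earlier assignments may be revised \citep{Huang}. \citet{Li} consider the different model in which the agents arrive online. For goods, randomization does not give any positive MMS approximation with high probability, even on fixed inputs \citep{Cohen}, in contrast with our Theorem~\ref{thm:random}.

Two of our tools are known, and we include their short proofs. Lemma~\ref{lem:potential} is the standard exponential potential method \citep{Spencer,Raghavan}, used in online fair division by \citet{Benade}. Lemma~\ref{lem:pressure} is a discrete form of the quadratic invariant in the stacking game of \citet{Song}. The greedy rule that it analyzes goes back to the carpool problem \citep{Fagin,Ajtai}.

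\section{Preliminaries}

\subsection{Model}

The agents are $[n]$, with $n\ge2$. The items are $M=[m]$, and item $j$ arrives in round $j$. Disutilities are nonnegative and additive. The algorithm does not know $m$. We write $A_i$ for the bundle of agent $i$, and set $x_i(j)=1$ if $j\in A_i$ and $x_i(j)=0$ otherwise.

An item with zero disutility for some agent can be given to her and deleted from the input, since a deletion cannot increase anyone's share. We therefore assume that all disutilities are positive, and put
\[
k=\max_i\bigl|\{d_i(j):j\in M\}\bigr|,\qquad D=\max_i\frac{\max_jd_i(j)}{\min_jd_i(j)}.
\]

\subsection{Fairness Notions and Scales}

\begin{definition}[Min-max share]
The share $\MMS_i$ is the minimum of $\max_t d_i(B_t)$ over all partitions $(B_1,\dots,B_n)$ of $M$. An allocation is \emph{$\alpha$-MMS} if $d_i(A_i)\le\alpha\cdot\MMS_i$ for all $i$.
\end{definition}

We use the standard estimates
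\begin{equation}\label{eq:mms}
\max\Bigl\{\frac{d_i(M)}n,\ \max_jd_i(j)\Bigr\}\le\MMS_i\le\frac{d_i(M)}n+\max_jd_i(j).
\end{equation}
The upper estimate comes from placing each item in a currently lightest bundle. The lower one shows that every allocation is $n$-MMS.

\begin{definition}[Scales, epochs, and accounts]
Agent $i$ keeps a \emph{scale} $\sigma_i$, initially $0$. If $d_i(j)>\sigma_i$ when item $j$ arrives, she sets $\sigma_i=2d_i(j)$ and begins a new \emph{epoch} with round $j$. Her \emph{relative cost} for item $j$ is $c_i(j)=d_i(j)/\sigma_i\in(0,1]$, computed after this update. An \emph{account} is a pair $(i,E)$, where $E$ is an epoch of agent $i$.
\end{definition}

\begin{lemma}\label{lem:scales}
Each agent has at most $\min\{k,D,m\}$ epochs. The scales of the epochs of agent $i$ are each at most $2\,\MMS_i$, and their sum is at most $4\,\MMS_i$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_r$ be her disutilities for the first items of her epochs. Then $v_{t+1}>2v_t$, so $r\le k\le m$ and $r\le2^{r-1}\le D$. The scales are $2v_1,\dots,2v_r$. They sum to at most $4v_r$, and $v_r\le\MMS_i$.
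\end{proof}

\section{Our Algorithm}\label{sec:algorithm}

Define $L=8+\lceil\log n\rceil$ and the non-increasing sequence
\[
g_h=\max\Bigl\{1,\ 1+\Bigl\lfloor\frac{n-L}{h+8}\Bigr\rfloor\Bigr\},\qquad h=0,1,2,\dots
\]
This section proves the following upper bound.

\begin{theorem}\label{thm:upper}
Let $K\ge\min\{k,D,m\}$ and $\Delta=\Delta(n,K)$. Algorithm~\ref{alg:main}, which is deterministic and is told only $n$, returns a $\min\{n,\ n/g_\Delta+C\}$-MMS allocation. Here $C$ is an absolute constant, and one may take $C=1821$.
\end{theorem}

\begin{algorithm}[t]
\caption{Move-to-Front over Blocks}\label{alg:main}
Set $h\gets0$, list the agents in any order, and open a session of level $0$\;
\For{each arriving item $j$}{
  Update the scales, epochs, and shifts\;
  Move the agents who begin a shift to the front of the list\;
  \eIf{$g_h=1$}{
    Give item $j$ to agent $1$\;
  }{
    Let $\ell$ be the largest index in $\{1,\dots,h\}$ such that $c_i(j)\le\eps_\ell$ for every agent $i$ in block $\ell$, or $\ell=0$ if there is none\;
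    Allocate item $j$ within block $\ell$, by the team rule if $\ell=0$ and by the small-item rule otherwise\;
    \If{the current session of level $\ell$ has seen at least $Q_\ell$ accounts}{
      \eIf{$\ell<h$}{
        Open a new session of level $\ell$\;
      }{
        Set $h\gets h+1$, redraw the blocks, and open new sessions of levels $0,\dots,h$\;
      }
    }
  }
}
\end{algorithm}

\subsection{The Algorithm and an Overview of the Analysis}

\paragraph{Shifts and the list.}
Each epoch is divided into \emph{shifts}. Agent $i$ begins a new shift with round $j$ if she begins a new epoch, or if her relative costs over the earlier rounds of her current shift sum to at least $n$. This sum includes all items, whoever receives them. Hence her relative costs over any one shift sum to less than $n+1$.

The agents occupy positions $1,\dots,n$ of a list, with position $1$ at the front. Before item $j$ is allocated, those who begin a shift move to the front, and the others keep their relative order. The list is thus always sorted by the starting round of the current shift, latest first.

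\paragraph{Phases and blocks.}
The algorithm runs in \emph{phases} $h=0,1,\dots$. In a phase with $g_h\ge2$, put
\[
p_\ell^h=L+(\ell+8)(g_h-1),\qquad \ell=0,\dots,h.
\]
The definition of $g_h$ ensures that $p_h^h\le n$. \emph{Block $0$} consists of positions $1,\dots,p_0^h$, so its size is
\begin{equation}\label{eq:b}
b=8g_h+\lceil\log n\rceil.
\end{equation}
For $1\le\ell\le h$, \emph{block $\ell$} consists of the $g_h$ positions $p_{\ell-1}^h,\dots,p_\ell^h$. Consecutive blocks share one position. The remaining parameters do not depend on the phase:
\[
\eps_\ell=\frac1{n^2\tau_{\ell-1}}\quad(\ell\ge1),\qquad\qquad Q_\ell=2n^5\tau_\ell=\frac{2n^3}{\eps_{\ell+1}}\quad(\ell\ge0).
\]

\paragraph{Sessions.}
If Algorithm~\ref{alg:main} sends an item to block $\ell$, we say that the round has \emph{level} $\ell$, and that all agents in that block \emph{serve} in the round. The rounds of each level are divided into \emph{sessions}. A session \emph{sees} the account $(i,E)$ if agent $i$ serves in one of its rounds during epoch $E$. Each session runs its own copy of a local rule, with all variables starting at zero. A round involves at most $n$ accounts, so a session of level $\ell$ sees fewer than $Q_\ell+n\le2Q_\ell$ accounts.

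\paragraph{Potential selection.}
Both local rules use the following procedure, which has parameters $u>0$ and $s\in(0,1]$. In each round it is given a finite set of options and a probability distribution on them. Each option specifies a \emph{charge} in $[0,u]$ for the current account of each serving agent. Account $a$ has a balance $z_a$, which changes by
\[
(\text{its charge under the selected option})-(1+s)\cdot(\text{its expected charge}).
\]
The procedure selects an option that minimizes $\sum_a\exp(sz_a/u)$ after this update. The distribution only defines the expected charges, and no randomness is used. All ties are broken in a fixed way.

\paragraph{The small-item rule (levels $\ell\ge1$).}
The options are the $g_h$ agents of the block, with the uniform distribution. Option $i$ charges $c_i(j)$ to agent $i$ and nothing to the others. We apply potential selection with $u=\eps_\ell$ and $s=1/n$, and the selected agent receives the item.

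\paragraph{The team rule (level $0$).}
There are $b$ \emph{seats}, one for each serving agent. A serving agent who also served in the previous round of the session keeps her seat, and the others take the free seats. Each seat $p$ has a \emph{pressure} $H_p^\theta$ for every integer $\theta\ge0$. Agent $i$ has \emph{type} $\theta$ in round $j$ if $2^{-\theta-1}<c_i(j)\le2^{-\theta}$. Put
\[
q_\theta=\bigl\lceil 2^{-\theta/2}\,b/8\bigr\rceil .
\]
The item is allocated in three steps.
\begin{enumerate}
\item For each $\theta$, divide the serving agents of type $\theta$, in order of index, into as many disjoint \emph{teams} of exactly $q_\theta$ agents as possible.
\item Select a team by potential selection with $u=8/b$ and $s=1$. Each team has probability proportional to its size. A team of type $\theta$ charges $2^{-\theta}/q_\theta$ to each of its members and nothing to anyone else. Let $y_i(j)$ be the charge to agent $i$ under the selected team.
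\item Let $\theta$ be the type of the selected team. Give the item to a member whose seat has the lowest pressure $H^\theta_p$ in the team, and add $1$ to this pressure. Then subtract $1/q_\theta$ from the type-$\theta$ pressure of every seat in the team.
\end{enumerate}
The number of serving agents left without a team is at most
\[
\sum_{\theta\ge0}(q_\theta-1)\le\frac b8\sum_{\theta\ge0}2^{-\theta/2}=\frac{2+\sqrt2}{8}\,b<\frac b2 .
\]
So a team exists, and a team of type $\theta$ has probability at most $2q_\theta/b$. For a serving agent $i$ of type $\theta$, it follows that
\begin{equation}\label{eq:charges}
\text{every charge is at most }\frac{2^{-\theta}}{q_\theta}\le\frac8b,
\qquad
\text{the expected charge is at most }\frac{2\cdot2^{-\theta}}b\le\frac{4c_i(j)}b .
\end{equation}
In particular, the choice $u=8/b$ is valid.

\paragraph{The analysis.}
Within one session, an agent receives about a $1/g_h$ fraction of her relative cost at most, plus an additive error. These errors, taken once for each level, sum to a constant. The key fact is that during one shift an agent serves in at most four sessions of each level. Her error per shift is therefore constant. Every shift except the last one of an epoch contains relative cost at least $n$, which pays for this error.

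\subsection{Shifts and the Competitive Ratio of MMS}

We first state the guarantees of the local rules. They are proved in Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
Consider a session in phase $h$ that sees at most $Q$ accounts. Let $(i,E)$ be one of them, and let $J$ be the set of rounds of the session that lie in $E$ and in which $i$ serves.
\begin{enumerate}
\item[(a)] If the level is $\ell\ge1$, then $\displaystyle\sum_{j\in J}c_i(j)\Bigl(x_i(j)-\frac{1+1/n}{g_h}\Bigr)\le n\eps_\ell\ln Q$.
\item[(b)] If the level is $0$, then $\displaystyle\sum_{j\in J}\Bigl(y_i(j)-\frac{8c_i(j)}b\Bigr)\le\frac8b\ln Q$.
\item[(c)] If the level is $0$ and $i$ serves throughout a set $I$ of consecutive rounds of the session, then
\[
\sum_{j\in I}\bigl(c_i(j)x_i(j)-y_i(j)\bigr)\le55 .
\]
This holds for any number of seats and any way of selecting the teams in Step 2.
\end{enumerate}
\end{lemma}

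The next lemma is the reason for the move-to-front order.

\begin{lemma}\label{lem:four}
During one shift, an agent serves in at most four sessions of any given level.
\end{lemma}
\begin{proof}
Fix a level $\ell$ and a shift of agent $i$ that begins with round $j_0$. Call a pair $(i',j)$ \emph{trailing} if round $j$ belongs to this shift and, in round $j$, the position of $i'$ is at least that of $i$. We allow $i'=i$. We use two facts.
\begin{itemize}
\item[(F1)] The position of $i$ never decreases during the shift, because everyone ahead of her stays ahead of her.
\item[(F2)] If $(i',j)$ is trailing, then $j$ and $j_0$ lie in the same shift of $i'$, and hence in the same epoch of $i'$. Indeed, the order of the list shows that the current shift of $i'$ began no later than $j_0$.
\end{itemize}
By (F2), the trailing pairs involve at most one shift of each agent. Therefore
\begin{equation}\label{eq:trailing}
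\sum_{(i',j)\text{ trailing}}c_{i'}(j)<n(n+1)\le2n^2 .
\end{equation}

\emph{During the shift, $i$ serves at level $\ell$ in at most two phases.}
Suppose that she does so in phases $h'$ and $h''\ge h'+2$. Let $h=h'+1$. Then $\ell\le h-1$, and phase $h$ lies entirely inside the shift. By (F1) and $g_{h''}\le g_h$, her position throughout phase $h$ is at most
\[
p_\ell^{h''}\le p_\ell^h\le p_{h-1}^h .
\]
So in every round of phase $h$, every member of block $h$ forms a trailing pair with that round. By (F2), the level-$h$ session of this phase sees at most $n<Q_h$ accounts. Then phase $h$ cannot end, a contradiction.

\emph{During the shift, $i$ serves in at most two level-$\ell$ sessions of any one phase $h$.}
If $\ell=h$, the phase has only one such session. Let $\ell<h$, and suppose that she serves in three. The middle one lies inside the shift, and it ended because it had seen at least $Q_\ell$ accounts. It therefore has at least $Q_\ell/n=2n^2/\eps_{\ell+1}$ rounds. Consider any such round $j$. Since the algorithm chose level $\ell$, some member $i'$ of block $\ell+1$ has $c_{i'}(j)>\eps_{\ell+1}$. Agent $i$ serves at level $\ell$ later in the same phase and shift, so by (F1) her position in round $j$ is at most $p_\ell^h$. Hence $(i',j)$ is trailing. Summing over these rounds contradicts \eqref{eq:trailing}.
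\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:scales}, there are at most $nK\le n\tau_\Delta<Q_\Delta$ accounts in total. So the algorithm never goes beyond phase $\Delta$. Write $g=g_\Delta$. Every allocation is $n$-MMS, so we may assume $g\ge2$. Then $g_h\ge g\ge2$ in every phase that occurs. Also $n\ge L+\Delta+8$, which gives $\Delta<n$ and $n\ge21$.

We first evaluate the errors in Lemma~\ref{lem:local} for $Q=2Q_\ell$. Since $n\ge21$, we have $\ln(4n^5)\le n\le\tau_{\ell-1}$ for all $\ell\ge1$, and so
\begin{equation}\label{eq:upper-error}
n\eps_\ell\ln(2Q_\ell)=\frac{\ln(4n^5)+\tau_{\ell-1}\ln2}{n\,\tau_{\ell-1}}\le\frac2n .
\end{equation}
At level $0$, \eqref{eq:b} gives $b\ge16+\log n$ in every phase, and so
\begin{equation}\label{eq:base-error}
\frac8b\ln(2Q_0)=\frac{8\ln2\cdot(2+6\log n)}b\le48\ln2<34 .
\end{equation}

Fix an agent $i$ and one of her epochs $E$, consisting of $S$ shifts. Each of these shifts except the last has relative cost at least $n$. Hence $S\le1+c_i(E)/n$, where $c_i(E)=\sum_{j\in E}c_i(j)$. Put $\gamma=(1+1/n)/g$. We bound $\sum_{j\in E}c_i(j)(x_i(j)-\gamma)$ by splitting the rounds into three kinds.
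\begin{itemize}
\item \emph{Rounds in which $i$ does not serve.} Here $x_i(j)=0$, so the contribution is at most $0$.
\item \emph{Rounds in which $i$ serves at a level $\ell\ge1$.} There are fewer than $n$ such levels. By Lemma~\ref{lem:four}, she serves in at most $4S$ sessions of each during $E$. By Lemma~\ref{lem:local}(a) and \eqref{eq:upper-error}, the contribution is at most $n\cdot4S\cdot2/n=8S$.
\item \emph{Rounds in which $i$ serves at level $0$.} Since $8/b\le1/g_h\le\gamma$,
\[
c_i(j)(x_i(j)-\gamma)\le\bigl(c_i(j)x_i(j)-y_i(j)\bigr)+\Bigl(y_i(j)-\frac{8c_i(j)}b\Bigr).
\]
Her position does not decrease during a shift, and block $0$ is a prefix of the list. So the rounds in which she serves within one shift and one session are consecutive rounds of that session. By Lemma~\ref{lem:four}, there are at most $4S$ such sets of rounds, and by Lemma~\ref{lem:local}(c) the first terms sum to at most $55\cdot4S$. By Lemma~\ref{lem:local}(b) and \eqref{eq:base-error}, the second terms sum to at most $34\cdot4S$.
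\end{itemize}
The three contributions total at most $364S$. Therefore
\[
\sum_{j\in E}c_i(j)x_i(j)\le\gamma\,c_i(E)+364\Bigl(1+\frac{c_i(E)}n\Bigr).
\]
Multiply by the scale of $E$ and sum over all epochs of agent $i$. Lemma~\ref{lem:scales} and \eqref{eq:mms} give
\[
d_i(A_i)\le\gamma\,d_i(M)+364\Bigl(4\,\MMS_i+\frac{d_i(M)}n\Bigr)\le\Bigl(\frac ng+1821\Bigr)\MMS_i .\qedhere
\]
\end{proof}

\subsection{Analysis of the Local Rules}\label{sec:local}

It remains to prove Lemma~\ref{lem:local}. We need one bound for the balances and one for the pressures.

\begin{lemma}\label{lem:potential}
If potential selection has seen at most $Q$ accounts, then every balance satisfies $z_a\le(u/s)\ln Q$.
\end{lemma}
\begin{proof}
Let $Y\in[0,u]$ be the charge to an account under a random option. By convexity, and because $e^s-1\le s(1+s)$ for $0<s\le1$,
\[
\mathbb E\,e^{sY/u}\le1+(e^s-1)\frac{\mathbb EY}u\le\exp\Bigl(\frac{s(1+s)\,\mathbb EY}u\Bigr).
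\]
So a random option does not increase $\Phi=\sum_a\exp(sz_a/u)$ in expectation, and the minimizing option does not increase it at all. Each new account adds $1$ to $\Phi$ when it first appears. Thus $\exp(sz_a/u)\le\Phi\le Q$.
\end{proof}

\begin{lemma}\label{lem:pressure}
Let $H_1,\dots,H_b$ start at zero, and fix an integer $q\ge1$. In each step, a set $T\subseteq[b]$ of size $q$ is given, a lowest counter in $T$ gains $1$, and then every counter in $T$ loses $1/q$. Then $|H_p|\le b/q$ for all $p$ at all times.
\end{lemma}
\begin{proof}
Write $H(U)=\sum_{p\in U}H_p$ and $f(v)=v(b-v)/q$. We show by induction on the steps that
\begin{equation}\label{eq:invariant}
H(U)\le f(|U|)\qquad\text{for all }U\subseteq[b].
\end{equation}
This holds at the start. Consider a step in which counter $p\in T$ gains $1$, and let $|U|=v$. If $p\notin U$, then $H(U)$ does not increase. If $p\in U$, then $H(U)$ increases by $t/q$, where $t=|T\setminus U|$. Before the step, the choice of $p$ and the induction hypothesis give
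\[
H(U)+tH_p\le H(U\cup T)\le f(v+t),\qquad H(U)-H_p\le f(v-1).
\]
Adding $t$ times the second inequality to the first yields
\[
(t+1)H(U)\le f(v+t)+tf(v-1)=(t+1)\Bigl(f(v)-\frac tq\Bigr).
\]
So \eqref{eq:invariant} still holds after the step. The counters always sum to zero. Applying \eqref{eq:invariant} to a singleton and to its complement therefore gives $|H_p|\le(b-1)/q$ for every $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Under the small-item rule, the expected charge to a serving agent $i$ is $c_i(j)/g_h$, and $u/s=n\eps_\ell$. So (a) is Lemma~\ref{lem:potential}. Part (b) follows from the same lemma and \eqref{eq:charges}.

For (c), agent $i$ holds one seat $p$ throughout $I$. For each $\theta$, the type-$\theta$ pressures of the $b$ seats evolve as in Lemma~\ref{lem:pressure} with $q=q_\theta$. Hence the quantity $P=\sum_\theta2^{-\theta}H_p^\theta$ always satisfies
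\[
|P|\le\sum_{\theta\ge0}2^{-\theta}\frac b{q_\theta}\le8\sum_{\theta\ge0}2^{-\theta/2}=8(2+\sqrt2).
\]
In a round $j\in I$ in which $i$ has type $\theta$, the change in $P$ is exactly $2^{-\theta}x_i(j)-y_i(j)$, which is at least $c_i(j)x_i(j)-y_i(j)$. The changes telescope over $I$, so their sum is at most $16(2+\sqrt2)<55$.
\end{proof}

\section{Negative Results}\label{sec:negative}

We now show that Theorem~\ref{thm:upper} is essentially optimal, even when $k$, $D$, and $m$ are bounded simultaneously and the algorithm knows the bound.

\begin{theorem}\label{thm:lower}
Let $\Delta=\Delta(n,K)\ge5$ and $g=\lceil n/(\Delta-4)\rceil$. For every deterministic online algorithm, there is an $n$-agent instance with $\max\{k,D,m\}\le K$ on which some agent $i$ has
\[
d_i(A_i)\ge\Bigl(\frac ng-\frac1n\Bigr)\MMS_i .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lower}}

Partition the agents into $h=\lceil n/g\rceil\le\Delta-4$ nonempty groups $G_1,\dots,G_h$, each of size at most $g$. The members of a group will have identical disutilities. As in \citet{Song}, a group's disutilities grow geometrically while the lower groups take items, so the next item it receives outweighs everything it has just avoided. When a higher group takes an item, the group starts again on a scale that makes its past negligible.

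Let $\beta=2n^2$. For an item $j$ and $0\le\ell\le h$, let $a_\ell(j)$ be the last item before $j$ that went to a group of index greater than $\ell$, or $0$ if there is none. Thus $0\le a_\ell(j)\le a_{\ell-1}(j)<j$. The adversary sets
\[
d_i(j)=\beta^{\,a_\ell(j)+j-a_{\ell-1}(j)}\qquad\text{for }i\in G_\ell .
\]
The exponent is an integer between $1$ and $j$. Define
\[
T_0=1,\qquad T_\ell=n\,T_{\ell-1}\,\beta^{T_{\ell-1}} .
\]
Call a nonempty prefix of the input \emph{bad} if the inequality of Theorem~\ref{thm:lower} holds for some agent, with bundles and shares computed on that prefix.

\begin{proposition}\label{prop:force}
Let $0\le\ell\le h$, and let $a$ be either $0$ or an item given to a group of index greater than $\ell$. If the items $a+1,\dots,a+T_\ell$ all go to groups of index at most $\ell$, then some prefix of length at most $a+T_\ell$ is bad.
\end{proposition}
\begin{proof}
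We use induction on $\ell$. For $\ell=0$ the hypothesis cannot hold, so there is nothing to prove. Let $\ell\ge1$, and suppose that no prefix of length at most $a+T_\ell$ is bad. Put $T=T_{\ell-1}$ and $R=n\beta^T$, so that $T_\ell=RT$.

Set $j_0=a$. For $w=1,\dots,R$ in turn, the induction hypothesis applied at $j_{w-1}$ shows that $G_\ell$ receives one of the next $T$ items. Let $j_w\le a+wT$ be the first such item.

Write $d$ for the common disutility function of $G_\ell$. For $j_{w-1}<j\le j_w$ we have $a_\ell(j)=a$ and $a_{\ell-1}(j)=j_{w-1}$, and therefore $d(j)=\beta^{a+j-j_{w-1}}$. So the items strictly between $j_{w-1}$ and $j_w$ have total disutility at most $d(j_w)/(\beta-1)$. For $w=1$, the same bound holds for all items before $j_1$ together, because $d(j_1)=\beta^{j_1}$ and $d(j)\le\beta^j$ for every $j$. With $W=\sum_{w=1}^Rd(j_w)$, we obtain
\[
d([j_R])\le\frac\beta{\beta-1}\,W .
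\]
Moreover, $W\ge R\beta^{a+1}=n\beta^{a+T+1}$, while every item in $[j_R]$ has disutility at most $\beta^{a+T}\le W/(n\beta)$. By \eqref{eq:mms}, the share of each $i\in G_\ell$ on the prefix $[j_R]$ satisfies
\[
\MMS_i\le\frac Wn\Bigl(\frac\beta{\beta-1}+\frac1\beta\Bigr)\le\frac Wn\cdot\frac1{1-2/\beta}.
\]
Some member of $G_\ell$ holds disutility at least $W/g$. Her ratio is at least $(n/g)(1-1/n^2)\ge n/g-1/n$. So $[j_R]$ is bad, a contradiction.
\end{proof}

Apply Proposition~\ref{prop:force} with $\ell=h$ and $a=0$, and end the input at a bad prefix. The resulting instance has $k\le m\le T_h$ and $D\le\beta^{T_h}\le T_{h+1}$. It remains to check that $T_{h+1}\le K$.

For $\ell\ge1$, the number $T=T_\ell$ satisfies $T\ge T_1=n\beta\ge16$. Hence $T_{\ell+1}\le T^{T+1}$, and
\[
\log\bigl(T_{\ell+1}^2\bigr)\le(2T+2)\log T\le T^2 .
\]
Since $T_1^2=4n^6\le\tau_3$, induction gives $T_\ell^2\le\tau_{\ell+2}$ for all $\ell\ge1$. Thus $T_{h+1}\le\tau_{h+3}\le\tau_{\Delta-1}<K$. \qed

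\subsection{Matching the Bounds: Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:upper} needs only one of $k$, $D$, and $m$ to be at most $K$, and Theorem~\ref{thm:lower} bounds all three. So one argument covers the three versions of the theorem. Write $\rho=\rho(n,K)$. Clearly $1\le\rho\le n$.

For the upper bounds, the definition of $g_\Delta$ gives $g_\Delta(\Delta+8)>n-L$, so
\begin{equation}\label{eq:smooth}
\frac n{g_\Delta}<\Delta+8+\frac L{g_\Delta}.
\end{equation}
If $n<2L$, then $n$ is bounded by an absolute constant, and the trivial ratio $n$ suffices. Otherwise $g_\Delta(\Delta+8)>n/2$. Then $n/g_\Delta<2(\Delta+8)$, which proves the upper bound in (a). We also get $L/g_\Delta<2L(\Delta+8)/n$. This is $O(1)$ when $\Delta\le\sqrt n$, so \eqref{eq:smooth} proves the upper bound in (b). When $n<\Delta^2$ we have $L=O(\log\Delta)$. So for every $n$ the ratio of Algorithm~\ref{alg:main} is at most $\Delta+O(\log(\Delta+2))$. As $\Delta\le\log^*K$, the upper bound in (c) follows.

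For the lower bounds in (a) and (b), the inequality $\rho\ge1$ suffices when $\Delta\le4$. Otherwise put $t=\Delta-4\ge1$. Theorem~\ref{thm:lower} gives
\[
\rho+\frac1n\ge\frac n{\lceil n/t\rceil}\ge\frac{nt}{n+t}\ge\max\Bigl\{\frac{\min\{n,t\}}2,\ t-\frac{t^2}n\Bigr\}.
\]
The first term of the maximum, together with $\rho\ge1$, proves (a). The second proves (b). For (c), take $n=(\log^*K)^2$. Then $n\ge\Delta^2$ and $\Delta\ge\log^*K-\log^*n=(1-o(1))\log^*K$, so (b) applies. \qed

\section{A Constant Ratio with Randomization}\label{sec:random}

The adversary of Section~\ref{sec:negative} reacts to the decisions of the algorithm. If the input is fixed in advance, the team can be selected at random, and then neither the potential nor the list is needed.

\begin{theorem}\label{thm:random}
There is a randomized online algorithm, told only $n$, that on every fixed instance returns a $260$-MMS allocation with probability at least $1-e^{-n}$. In particular, $\mathbb E\bigl[\max_i d_i(A_i)/\MMS_i\bigr]\le261$.
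\end{theorem}
\begin{proof}
Run a single session of the team rule with $b=n$, in which all agents serve in every round. In Step 2, draw the team with probability proportional to its size, using fresh randomness.

Fix an agent $i$, and let $X_j$ be $y_i(j)$ multiplied by her scale in round $j$. Apply Lemma~\ref{lem:local}(c) to each of her epochs, multiply by the scale, and sum. By Lemma~\ref{lem:scales}, every outcome satisfies
\[
d_i(A_i)\le\sum_jX_j+55\cdot4\,\MMS_i .
\]
The scales, types, and teams depend only on the input, so $X_1,\dots,X_m$ are independent. Put $u=16\,\MMS_i/n$. By \eqref{eq:charges}, Lemma~\ref{lem:scales}, and \eqref{eq:mms},
\[
0\le X_j\le u,\qquad\sum_j\mathbb EX_j\le\frac{4d_i(M)}n\le4\,\MMS_i=\frac{nu}4 .
\]
As in Lemma~\ref{lem:potential}, $\mathbb E\,e^{X_j/u}\le\exp(2\,\mathbb EX_j/u)$. Since $40\,\MMS_i=5nu/2$, Markov's inequality gives
\[
\Pr\Bigl[\sum_jX_j>40\,\MMS_i\Bigr]\le e^{-5n/2}\prod_j\mathbb E\,e^{X_j/u}\le e^{-5n/2}\,e^{n/2}=e^{-2n}.
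\]
By a union bound, every agent has $d_i(A_i)\le260\,\MMS_i$, except with probability at most $ne^{-2n}\le e^{-n}$. The ratio never exceeds $n$, and $ne^{-n}<1$, which gives the bound on the expectation.
\end{proof}

The guarantee applies to any one prefix chosen in advance, and we do not claim it for all prefixes simultaneously. The input must be fixed: against an adaptive adversary, the lower bound of $n$ also holds for randomized algorithms \citep{Neoh}.

\end{document}
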